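\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{tm}{Theorem}
\newtheorem*{tm*}{Theorem}
\newtheorem{cl}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[K-theory of homogeneous varieties]{Algebraic K-theory of homogeneous varieties over an arbitrary field}
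\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a field $F$, and let $X$ be a homogeneous $G$-variety with smooth stabilizers, which is no restriction in characteristic zero. The group need not be split, the stabilizers need not be connected or reductive, and $X$ need not have a rational point. The K-theory spectrum of $X$ is shown to be the homotopy colimit of an explicit finite diagram of K-theory spectra of finite-dimensional semisimple algebras. It is also shown that twisting by a torsor under a simply connected group does not change the K-theory of any smooth variety on which the group acts.
\end{abstract}

\maketitle

\section*{Introduction}

The higher K-groups of homogeneous varieties have so far been found one family at a time. D.\,Quillen \cite{quil} treated Severi--Brauer varieties, R.\,Swan \cite{swan} quadrics, and I.\,Panin \cite{panin} all twisted flag varieties. The last result was recently lifted to derived categories by A.\,Ananyevskiy and A.\,Samokhin \cite{as}. Simply connected groups were treated by M.\,Levine \cite{lev} and I.\,Panin \cite{pan}, and inner forms of $G/H$ with $H$ connected reductive of maximal rank by A.\,Ananyevskiy \cite{an}. M.\,Yakerson \cite{yak} added $\SL_{2n}/\Symp_{2n}$, $\mathrm E_6/\mathrm F_4$ and some of their twisted forms. Each time the answer is a direct sum of shifted K-theories of separable algebras.

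An answer of this shape is impossible in general, since $K_0(\PGL_2)$ already has torsion. For tori, A.\,Merkurjev and I.\,Panin \cite{mp} presented $K_0$ by generators and relations, and Q.\,Bai, S.\,Carmeli, B.\,Juran and F.\,Riedel \cite{bcjr} expressed all the K-groups as Galois-equivariant homology of a compact torus. For an arbitrary stabilizer there is the Merkurjev spectral sequence \cite{mer}, but it requires the group to be split.

We give one formula for all homogeneous varieties with smooth stabilizers. Finitely many semisimple algebras always suffice, provided that the direct sum is replaced by a finite homotopy colimit.

Put $k=F^{sep}$. Any reductive group is the quotient by a central torus of a {\it factorial} one, that is, of an extension of a quasi-trivial torus by a simply connected semisimple group. So we may assume that $G$ is factorial. Then $G_k$ has fundamental representations $V_i$, $i\in I$, where $|I|=l$ is the rank of $G$. Let $X_k\simeq G_k/H$ with $H$ smooth, and let $S$ be a maximal torus of $H$. Denote by $P_i$ the convex hull of $0$ and the weights of $S$ in $V_i$. For $J\subseteq I$ put
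$$
V_J=\bigotimes_{i\in J}V_i,\qquad \Pi_J=\sum_{i\notin J}P_i\quad\text{(Minkowski sum)}.
$$

\begin{tm*}
There are finite-dimensional semisimple $F$-algebras $B_0,\dots,B_l$ whose K-theory spectra form a semi-simplicial spectrum with realization
$$
\|K(B_\bullet)\|\simeq K(X).
$$
The simple factors of $B_p\otimes k$ correspond to the tuples $(J_1,\dots,J_p;M)$, where $J_1,\dots,J_p$ are disjoint nonempty subsets of $I$ and $M$ is a simple $H$-module with all weights in $\Pi_{J_1\cup\dots\cup J_p}$. The face $d_0$ deletes $J_1$ and tensors $M$ with $V_{J_1}$, the inner faces merge neighbouring subsets, and $d_p$ deletes $J_p$ and takes $\dim V_{J_p}$ copies of $M$. In particular, there is a spectral sequence
$$
E^1_{p,q}=K_q(B_p)\Longrightarrow K_{p+q}(X),\qquad 0\leqslant p\leqslant l.
$$
\end{tm*}

The algebras are defined in \ref{algebras}. They are separable if $F$ is perfect or if $H$ is connected and reductive.

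The proof has two parts. The first compares ordinary and equivariant K-theory for a non-split group acting on an arbitrary scheme. It follows the route through $G/B$ taken by L.\,Hodgkin \cite{hod} in topology and by A.\,Merkurjev \cite{mer} for split groups, and it uses the idea of Panin's splitting principle \cite{pan}. The Koszul complex is replaced by a finite bar construction, which descends to $F$ at the level of categories.

The second part discards all but finitely many representations of $H$. We filter the diagram by the distance from the weights to the polytopes $\Pi_J$ and prove that every graded piece at positive distance is acyclic. Minkowski sums truncate Koszul complexes in a similar way in the theory of resultants \cite{gkz}, and filtering representations by the position of their weights relative to a polytope is an idea of \v S.\,\v Spenko and M.\,Van den Bergh \cite{svdb}.

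The first part also gives a result on twisted forms of arbitrary varieties. Here $K'$ is the K-theory of coherent sheaves.

\begin{tm*}
Let $G$ be a factorial group, for instance a simply connected semisimple one. For every quasi-projective $G$-scheme $X$ and every $G$-torsor $\cE$, the twisted form ${}_\cE X$ satisfies $K'({}_\cE X)\simeq K'(X)$.
\end{tm*}

For projective varieties the diagram splits. In characteristic zero the following theorem covers all smooth projective spherical varieties.

\begin{tm*}
Let $F$ be perfect. Let $X$ be a smooth projective variety on which a reductive group acts with finitely many geometric orbits and smooth stabilizers. Then there are explicit separable algebras $B_{even}$, $B_{odd}$ and an isomorphism of graded $K_*(F)$-modules
$$
K_*(X)\oplus K_*(B_{odd})\simeq K_*(B_{even}).
$$
\end{tm*}

Section 1 contains the construction of the diagram, and section 2 collects three lemmas. The two parts of the proof occupy sections 3 and 4. Section 5 is devoted to twisted forms and examples, and section 6 to projective varieties with finitely many orbits.

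\section{Construction of the diagram}

\subsection{Notation}\label{notation}
\begin{itemize}
\item $k=F^{sep}$ and $\Gamma=\Gal(k/F)$. Schemes are quasi-projective over $F$, and reductive groups are connected.
\item A {\it homogeneous variety} is a $G$-scheme $X$ such that $X_k\simeq G_k/H$ for a smooth subgroup $H\subseteq G_k$.
\item $\cM(G;X,C)$ is the category of $G$-equivariant coherent sheaves on $X$ with a commuting left action of a finite-dimensional $F$-algebra $C$. Its K-theory spectrum is $K'(G;X,C)$. Trivial $G$ or $C$ is omitted. From now on the letters $C$, $C'$ denote separable algebras.
\item $\|Z_\bullet\|$ is the realization, i.e.\ the homotopy colimit, of a semi-simplicial spectrum $Z_\bullet$. The skeletal filtration gives a spectral sequence $E^1_{p,q}=\pi_qZ_p\Rightarrow\pi_{p+q}\|Z_\bullet\|$ with $d^1=\sum(-1)^ad_a$.
\end{itemize}

We use the following standard properties of $K'(G;X,C)$; see \cite{th}, \cite{panin}, \cite{merk}. There is a localization sequence for every invariant closed subscheme. Pull-back along an equivariant torsor under a vector bundle is an equivalence. Finally, let $Y$, $Y'$ be smooth projective $G$-varieties, let $G'\to G$ be a homomorphism and let $X$ be a $G'$-scheme. Then a class in $K_0(G;Y\times Y')$ acts as a correspondence
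$$
K'_*(G';X\times Y,C)\to K'_*(G';X\times Y',C),
$$
compatibly with composition.

\subsection{Factorial groups and their Tits algebras}

\begin{df}
A reductive group $G$ is {\it factorial} if its derived group $G^{der}$ is simply connected and the torus $G/G^{der}$ is quasi-trivial.
\end{df}

Every reductive group is the quotient of a factorial group by a central torus \cite[Proposition-D\'efinition 3.1]{ct}. Stabilizers remain smooth when we pass to this cover. From now on $G$ is factorial unless stated otherwise.

Let $\Lambda$ be the character lattice of a maximal torus of $G_k$, equipped with the $*$-action of $\Gamma$, and let $\alpha_i$, $i\in\Delta$, be the simple roots. The simple coroots give an exact sequence
$$
0\to \Hom(G_k,\mathbb G_m)\to\Lambda\to\Z^\Delta\to0.
$$
Both ends are permutation modules, so the sequence splits. Hence we can fix a $\Gamma$-stable basis $\omega_i$ of $\Lambda$, indexed by $I=\Delta\sqcup\Omega$, such that $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$ for $i\in I$, $j\in\Delta$. The $\omega_i$ with $i\in\Omega$ are characters of $G_k$.

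Let $L(\lambda)$ be the simple $G_k$-module with highest weight $\lambda$. Put $V_i=L(\omega_i)$ and $A_i=\End_k(V_i)$, and let $\rho_i\colon G_k\to\GL_1(A_i)$ be the representation. For each $\gamma\in\Gamma$ there is a unique $\gamma$-semilinear isomorphism $A_i\to A_{\gamma i}$ compatible with $\rho_i$ and $\rho_{\gamma i}$. These are the descent data of the Tits algebras \cite{tits}. For $J\subseteq I$ we write $V_J$, $A_J$, $\rho_J$ for the tensor products over $i\in J$, and $\omega_J=\sum_{i\in J}\omega_i$.

\subsection{Construction}\label{construction}

Let $\Sigma_p$ be the $\Gamma$-set of tuples $\sigma=(J_1,\dots,J_p)$ of disjoint nonempty subsets of $I$, and put $|\sigma|=J_1\cup\dots\cup J_p$. Thus $\Sigma_0$ is a point and $\Sigma_p$ is empty for $p>l=|I|$. Define $d_a\colon\Sigma_p\to\Sigma_{p-1}$ as follows: $d_0$ deletes $J_1$, $d_p$ deletes $J_p$, and $d_a$ merges $J_a$ with $J_{a+1}$ for $0<a<p$. Consider the separable $F$-algebras
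$$
A_{(p)}=\Bigl(\prod_{\sigma\in\Sigma_p}A_{|\sigma|}\Bigr)^\Gamma .
$$
The inclusions $A_{|d_a\sigma|}\subseteq A_{|\sigma|}$ define homomorphisms $\delta_a\colon A_{(p-1)}\to A_{(p)}$. The families $(\rho_{J_1})_\sigma$ and $(\rho_{J_p})_\sigma$ define homomorphisms $\theta',\theta''\colon G\to\GL_1(A_{(p)})$. The image of $\theta'$ commutes with that of $\delta_0$, and the image of $\theta''$ with that of $\delta_p$.

For a $G$-scheme $X$ put
$$
\cM_p(X,C)=\cM(G;X,C\otimes A_{(p)}).
$$
The face $d_a\colon\cM_p\to\cM_{p-1}$ is restriction of scalars along $\delta_a$; for $a=0$ we also multiply the action of $G$ by $\theta'$. These functors are exact and do not change the underlying sheaf. They satisfy the semi-simplicial identities strictly, because $\rho_{J\sqcup J'}=\rho_J\rho_{J'}$.

Over $k$, Morita equivalence identifies $\cM_p$ with a product of copies of $\cM(G_k;X_k,C_k)$ indexed by $\Sigma_p$. Write $(\sigma,M)$ for the object $M$ placed in the factor $\sigma$. Then
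\begin{equation}\label{faces}
d_a(\sigma,M)=
\begin{cases}
(d_0\sigma,\,M\otimes V_{J_1}),& a=0,\\
(d_a\sigma,\,M),&0<a<p,\\
(d_p\sigma,\,M^{\oplus\dim V_{J_p}}),&a=p.
\end{cases}
\end{equation}

\subsection{The algebras $B_p$}\label{algebras}

Let $X$ be homogeneous. Choose $x\in X(k)$ with stabilizer $H$, and a maximal torus $S\subseteq H$. Taking the fibre at $x$ identifies $\cM(G_k;X_k)$ with the category of finite-dimensional $H$-modules. Define $P_i$ and $\Pi_J$ as in the introduction.

\begin{df}
$\cW_p(X,C)\subseteq\cM_p(X,C)$ is the Serre subcategory of objects whose component at each $\sigma$, over $k$, has all its $S$-weights in $\Pi_{|\sigma|}$. We put
$$
B_p=\prod_M\End(M)^{op},
$$
where $M$ runs through the simple objects of $\cW_p(X)$.
\end{df}

All pairs $(x,S)$ are conjugate under $G(\overline F)$. So the condition on the weights does not depend on them, and it is $\Gamma$-invariant. By \eqref{faces}, the faces preserve $\cW_\bullet$.

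The product is finite. Indeed, non-isomorphic simple objects have no common composition factor over $\overline F$. Over $\overline F$, a simple $H$-module is a quotient of the module induced from a simple $H^0$-submodule, and the latter is determined by its highest weight.

The simple factors of $B_p\otimes k$ correspond to the simple objects $(\sigma,M)$ of $\cW_p$ over $k$. If $F$ is perfect or $H$ is connected reductive, then simple $H$-modules are absolutely simple, and $B_p$ is separable.

\section{D\'evissage and a criterion of acyclicity}

\subsection{D\'evissage}

\begin{lm}\label{dev}
Let $O$ be a $G$-scheme such that $O_k$ is a finite disjoint union of schemes $G_k/H$. Let $Y$ be a scheme with an action of another affine group $G'$. Let $M$ run through the simple objects of $\cM(G;O,C)$, and put $D_M=\End(M)^{op}$. Then the functors $N\mapsto M\boxtimes_{D_M}N$ induce an equivalence
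$$
\bigoplus_M K'(G';Y,C'\otimes D_M)\xrightarrow{\sim}K'(G\times G';O\times Y,C\otimes C').
$$
The sum over any set of simple objects $M$ is the K-theory of the Serre subcategory generated by the corresponding sheaves $M\boxtimes_{D_M}N$.
\end{lm}
\begin{proof}
For a sheaf $\cF$ on the right, put $\cF_M=\bigl(pr_{Y*}\mathcal Hom_C(M,\cF)\bigr)^G$. Over $k$, and on each component $G_k/H$, the sheaf $\cF$ is a coherent sheaf on $Y_k$ with linear actions of $H$ and $C_k$. Hence $\cF_M$ is coherent. Since semisimplicity is not affected by separable extensions, the evaluation map $\bigoplus_M M\boxtimes_{D_M}\cF_M\to\cF$ becomes over $k$ the inclusion of the socle for these actions.

Therefore the sheaves equal to their socle form a subcategory which is closed under subobjects and quotients and is equivalent to $\bigoplus_M\cM(G';Y,C'\otimes D_M)$. The socle filtration of any $\cF$ is finite, because $Y$ is Noetherian. Both statements follow from the d\'evissage theorem \cite[\S5]{quil}.
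\end{proof}

In particular, $K(\cW_p(X,C))\simeq K(C\otimes B_p)$.

\begin{lm}\label{orbits}
Suppose that $X_k$ is a union of finitely many orbits of $k$-points. Let $O$ run through the strata of $X$ given by the $\Gamma$-conjugacy classes of orbits. For any scheme $Y$ with trivial action, the localization sequences split and give
$$
K'(G;X\times Y,C\otimes C')\simeq\bigoplus_O\bigoplus_M K'(Y,C'\otimes D_M).
$$
In particular, $K'_0(G;X)$ is a free abelian group.
\end{lm}
\begin{proof}
Let $j\colon O\to X$ be an open stratum. For each $M$ choose a coherent subsheaf $\widetilde M\subseteq j_*M$ which extends $M$ and is stable under $G$, $C$ and $D_M$. The functors $N\mapsto\widetilde M\boxtimes_{D_M}N$ are exact, since $D_M$ is a division algebra. By Lemma~\ref{dev} they split the restriction to $O\times Y$. Now use induction on the number of strata.
\end{proof}

\subsection{A criterion of acyclicity}

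Let $\Xi$ be a $\Gamma$-set, and let $\xi\mapsto I_\xi$ be a $\Gamma$-equivariant assignment of nonempty subsets of $I$. Let $Q_\bullet$ be a semi-simplicial abelian group with decompositions $Q_p=\bigoplus Q_{[\sigma,\xi]}$ over the $\Gamma$-orbits in $\Sigma_p\times\Xi$, such that $d_aQ_{[\sigma,\xi]}\subseteq Q_{[d_a\sigma,\xi]}$. Call the face $d_a$ {\it rigid} at $(\sigma,\xi)$ if $(\sigma,\xi)$ and $(d_a\sigma,\xi)$ have the same stabilizer in $\Gamma$.

\begin{lm}\label{acyclic}
Assume the following for all $\sigma=(J_1,\dots,J_p)$ with $p\geqslant1$ and all $\xi$.
\begin{enumerate}
\item[(a)] If $0<a<p$, or if $a=0$ and $J_1\subseteq I_\xi$, then $d_a\colon Q_{[\sigma,\xi]}\to Q_{[d_a\sigma,\xi]}$ is an isomorphism whenever it is rigid.
\item[(b)] If $J_p$ meets $I_\xi$, then $d_p$ vanishes on $Q_{[\sigma,\xi]}$.
\end{enumerate}
Then the complex $(Q_\bullet,\sum(-1)^ad_a)$ is acyclic. The same holds with the roles of $(d_0,J_1)$ and $(d_p,J_p)$ interchanged.
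\end{lm}
\begin{proof}
Put $J_0=I\setminus|\sigma|$. The {\it index} of $(\sigma,\xi)$ is the least $m\geqslant0$ such that $J_m$ meets $I_\xi$. Call the pair {\it upper} if $m\geqslant1$ and $J_m\subseteq I_\xi$, and {\it lower} otherwise. Accordingly, $Q_p=Q_p^{up}\oplus Q_p^{low}$.

The map $d_{m-1}$ is a $\Gamma$-equivariant bijection from the upper pairs of index $m$ to the lower pairs of index $m-1$. Its inverse detaches $J_{m-1}\cap I_\xi$ and inserts it as a new subset in position $m$. So this face is rigid, and by (a) it is an isomorphism between the corresponding summands.

Consider the other faces of an upper pair of index $m$. The faces $d_a$ with $a<m-1$ or $m<a<p$ give upper pairs. If $m<p$, the face $d_m$ gives a pair of index $m$. The face $d_p$ either vanishes by (b) or gives an upper pair. Hence the component $Q_p^{up}\to Q_{p-1}^{low}$ of the differential is triangular with respect to the index, with isomorphisms on the diagonal.

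So this component is bijective for all $p\geqslant1$. By surjectivity, every cycle is homologous to a cycle in $Q^{up}$. By injectivity, and because $Q_0^{up}=0$, such a cycle is zero. The last assertion follows by reversing the tuples.
\end{proof}

\begin{rem}\label{leading}
Condition (a) will be checked over $k$, in the following way. In both applications the summands in Lemma~\ref{dev} carry a $\Gamma$-invariant {\it level} which the faces do not increase, and $Q_\bullet$ is a part of the graded piece of $K_q$ at some level $r$.

Suppose that, over $k$, the face $d_a$ takes every simple object of level $r$ and type $(\sigma,\xi)$ to an object with exactly one composition factor of level $r$. Call this factor the {\it leading term}. It is the socle of the quotient by the largest subobject of smaller level, so it is functorial and compatible with Galois descent. By the additivity theorem it induces the same map on $Q_{[\sigma,\xi]}$ as $d_a$.

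Suppose further that the leading term is an equivalence between the semisimple parts of types $(\sigma,\xi)$ and $(d_a\sigma,\xi)$. If $d_a$ is rigid, it is a bijection between the $\Gamma$-orbits of these types. Then the leading term is an equivalence over $F$ as well, by Galois descent, and (a) holds.
\end{rem}

\section{Comparison with equivariant K-theory}

\subsection{The two-sided diagram}

Let $X$ and $Y$ be $G$-schemes, so that $G\times G$ acts on $X\times Y$. Put
$$
\cN_p(X,Y)=\cM(G\times G;X\times Y,C\otimes A_{(p)}).
$$
The faces are again restrictions along $\delta_a$. In addition, $d_0$ multiplies the action of the first copy of $G$ by $\theta'$, and $d_p$ multiplies the action of the second copy by $\theta''$. Restriction to the diagonal subgroup is an augmentation of $\cN_\bullet$. It induces a map
\begin{equation}\label{aug}
\|K(\cN_\bullet(X,Y))\|\to K'(G;X\times Y,C).
\end{equation}

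\begin{df}
A $G$-scheme $Y$ is {\it good} if \eqref{aug} is an equivalence for all $X$ and $C$.
\end{df}

Flat pull-backs and finite push-forwards commute with the faces and with the augmentation. This gives the first two of the following properties. The third is obtained by moving $\Spec L$ to the factor $X$.
\begin{enumerate}
\item[(i)] Let $Y'\subseteq Y$ be closed and invariant. If two of $Y'$, $Y$, $Y\setminus Y'$ are good, then so is the third.
\item[(ii)] An equivariant torsor under a vector bundle over a good scheme is good.
\item[(iii)] If $Y$ is good and $L/F$ is finite, then $Y\times\Spec L$ is good.
\end{enumerate}

\subsection{The point}

\begin{prop}\label{point}
$\Spec F$ is good.
\end{prop}
\begin{proof}
Over $k$, an object of $\cN_p(X,\Spec F)$ has a filtration with quotients $(\sigma,N\otimes L(\lambda))$. Here the first copy of $G$ acts on the sheaf $N$ and the second on $L(\lambda)$. By Lemma~\ref{dev}, $K_q(\cN_p)$ is a direct sum indexed by the $\Gamma$-orbits of pairs $(\sigma,\lambda)$, where $\lambda=\sum\lambda_i\omega_i$ is dominant. To such a pair attach the weight
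$$
\nu=\sum\nu_i\omega_i=\lambda+\sum_{i\in|\sigma|,\ \lambda_i\geqslant0}\omega_i
$$
and the level $c\langle\nu,\eta\rangle+\sum_{i\in\Omega}|\nu_i|$, where $\eta$ is the sum of the positive coroots and $c$ is a positive integer.

For fixed $\sigma$ and $i\in\Omega$, the number $|\nu_i|$ changes by at most one when $\lambda_i$ changes by one. Also $\langle\nu,\eta\rangle=\langle\lambda+\omega_{|\sigma|},\eta\rangle$. So we can choose $c$ so large that the level drops whenever $\lambda$ is replaced by a smaller dominant weight.

The level is a nonnegative integer, and it vanishes only for $\nu=0$. The pairs with a given dominant $\nu$ correspond to the tuples $\sigma$ with $|\sigma|\subseteq I^+_\nu\cup I^-_\nu$, where $I^\pm_\nu=\{i:\pm\nu_i>0\}$. Note that $I^-_\nu\subseteq\Omega$. The faces act as follows.
\begin{itemize}
\item The inner faces change neither $N\otimes L(\lambda)$ nor $\nu$.
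\item The face $d_0$ tensors $N$ with $V_{J_1}$ and keeps $\lambda$. It lowers the level unless $J_1\subseteq I^-_\nu$. In that case it keeps $\nu$ and is an equivalence, because $V_{J_1}$ is one-dimensional.
\item The face $d_p$ replaces $L(\lambda)$ by $L(\lambda)\otimes V_{J_p}$. This module contains $L(\lambda+\omega_{J_p})$ once, and its other composition factors have smaller highest weights. So $d_p$ lowers the level unless $J_p\subseteq I^+_\nu$. In that case its leading term $N\otimes L(\lambda)\mapsto N\otimes L(\lambda+\omega_{J_p})$ keeps $\nu$ and is an equivalence.
\end{itemize}

Thus the complex $K_q(\cN_\bullet)$ is filtered by the level, and the associated graded complex splits according to the $\Gamma$-orbit of $\nu$. Each summand with $\nu\ne0$ is acyclic. If $I^-_\nu\neq\varnothing$, this is Lemma~\ref{acyclic} with $I_\nu=I_\nu^-$. Otherwise it is the reversed form of that lemma with $I_\nu=I^+_\nu$.

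The part of level zero is $K'_q(G;X,C)$ placed in degree $p=0$, and the augmentation is the identity on it. Hence \eqref{aug} is an equivalence.
\end{proof}

\subsection{Quasi-split groups}

Assume that $G$ has a Borel subgroup $B=TU$ over $F$. The character lattice of $T$ is $\Lambda$, so $T$ is quasi-trivial.

\begin{lm}\label{flag}
$G/B$ is good.
\end{lm}
\begin{proof}
Let $W$ be the Weyl group and let $R(-)$ denote representation rings. We use two facts about the split group $G_k$.

The first is Steinberg's theorem \cite{st}: the characters
$$
e_w=w^{-1}\Bigl(\sum_{i\in\Delta,\ w^{-1}\alpha_i<0}\omega_i\Bigr),\qquad w\in W,
$$
form a basis of $R(T_k)=K_0(G_k;G/B)$ over $R(G_k)$. It extends from $G^{der}$ to $G$. Indeed, both rings are graded by the characters of the connected centre, and the $\omega_i$ with $i\in\Omega$ are homogeneous units of independent degrees. Setting these units equal to $1$ gives the rings for $G^{der}$.

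The second is the isomorphism \cite[Proposition 4.1]{mer}
$$
R(T_k)\otimes_{R(G_k)}R(T_k)\xrightarrow{\sim}K_0(G_k;G/B\times G/B).
$$

By these facts the class of the diagonal can be written uniquely as $\sum_we_w\boxtimes f_w$. Applying this correspondence to $e_v$, we find that the equivariant Euler characteristic of $f_we_v$ is $\delta_{vw}$.

Let $Y$ be the finite \'etale $F$-scheme with $Y(k)=W$. The group $\Gamma$ permutes the $e_w$, so they define a $G$-equivariant line bundle $\mathcal L$ on $Y\times G/B$. By uniqueness $\Gamma$ also permutes the $f_w$, so they define a class $f$ in $K_0(G;G/B\times Y)=\Z[\Lambda\times W]^\Gamma$.

The correspondences $\mathcal L$ and $f$ are mutually inverse over $k$. The groups $K_0(G;Y\times Y)$ and $K_0(G;G/B\times G/B)$ are torsion-free by Lemma~\ref{orbits}, so by a transfer argument they inject into the same groups over $k$. Hence $\mathcal L$ and $f$ are mutually inverse over $F$.

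The action of $\mathcal L$ is given by exact functors $\cN_p(X,Y)\to\cN_p(X,G/B)$, which commute with the faces and with the augmentation. We have shown that they induce equivalences on all terms in \eqref{aug}. Since $Y$ is good by Proposition~\ref{point} and (iii), so is $G/B$.
\end{proof}

\begin{prop}\label{qs}
If $G$ is quasi-split, then $G$ with the action by left translations is good.
\end{prop}
\begin{proof}
Let $L\subseteq k$ be a finite extension of $F$, and let $J\subseteq I$ be stable under $\Gal(k/L)$. The characters $\omega_j$, $j\in J$, define a representation of $B_L$, and hence a vector bundle over $(G/B)_L$. Let $Y_{J,L}$ be the open subset of its total space where all coordinates are nonzero. We regard it as a $G$-scheme over $F$.

The total space is good by Lemma~\ref{flag}, (ii) and (iii). Stratify it by the number of nonzero coordinates. The strata other than $Y_{J,L}$ are disjoint unions of schemes $Y_{J',L'}$ with $J'\subsetneq J$. By (i) and induction on $|J|$, every $Y_{J,L}$ is good.

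In particular $Y_{I,F}=G/U$ is good. The group $U$ is split unipotent, so $G\to G/U$ is a tower of equivariant $\mathbb G_a$-torsors, and (ii) finishes the proof.
\end{proof}

\subsection{The general case}

\begin{prop}\label{torsor}
For any factorial group $G$, every $G$-torsor $\cE$ over $F$ is good.
\end{prop}
\begin{proof}
Let $\cB$ be the product of the variety of Borel subgroups of $G$ and its twist by $\cE$. We let $G$ act trivially on $\cB$. Over the residue field $F'$ of any point of $\cB$, the group $G$ has a Borel subgroup $B=TU$ and $\cE$ reduces to $B$. Since $T$ is quasi-trivial and $U$ is split, $\cE_{F'}$ is trivial. So it is good by Proposition~\ref{qs}.

The diagram $\cN_\bullet$ commutes with extension of the base field. By Noetherian induction on closed subsets of $\cB$, using localization and passage to the generic point, \eqref{aug} is an equivalence for the pair $(X\times\cB,\cE)$.

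It remains to see that \eqref{aug} for $(X,\cE)$ is a retract of this map. Let $\pi$ be the projection along $\cB$. In each category $\cN_p(X\times\cB,\cE)$, and in the target of the augmentation, consider the exact subcategory of sheaves with $R^i\pi_*=0$ for $i>0$. It has the same K-theory, by the resolution argument of \cite[\S7, 2.7]{quil}. The faces preserve these subcategories, and $\pi_*$ is exact on them and commutes with the faces. Finally $H^*(\cB,\mathcal O)=F$, so $\pi^*$ takes values in these subcategories and $\pi_*\pi^*\simeq\mathrm{id}$.
\end{proof}

For a left $G$-torsor $\cE$ we write ${}_\cE X=G\backslash(X\times\cE)$.

\begin{tm}\label{comparison}
For every $G$-scheme $X$ and every $G$-torsor $\cE$ there is an equivalence
$$
\|K(\cM_\bullet(X,C))\|\xrightarrow{\sim}K'({}_\cE X,C).
$$
For the trivial torsor it is induced by forgetting the actions of $G$ and $A_{(p)}$.
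\end{tm}
\begin{proof}
We have $K'(G;X\times\cE,C)=K'({}_\cE X,C)$. By Proposition~\ref{torsor} it is enough to identify $\cN_\bullet(X,\cE)$ with $\cM_\bullet(X,C)$.

The functors $M\mapsto M\boxtimes\mathcal O_\cE$ are equivalences $\cM_p\to\cN_p$, by descent along $\cE\to\Spec F$. They commute with $d_a$ for $a<p$. For the last face, put $A=(\prod_iA_i)^\Gamma$ and $\rho=(\rho_i)\colon G\to\GL_1(A)$. By Hilbert's Theorem 90 there is a morphism $u=(u_i)\colon\cE\to\GL_1(A)$ with $u(ge)=\rho(g)u(e)$. Put $u_J=\bigotimes_{i\in J}u_i$. Multiplication by $(u_{J_p})_\sigma$ is a natural isomorphism
$$
(d_pM)\boxtimes\mathcal O_\cE\xrightarrow{\sim}d_p(M\boxtimes\mathcal O_\cE).
$$
These isomorphisms are compatible with the semi-simplicial identities, since $u_{J\sqcup J'}=u_Ju_{J'}$. So we obtain an equivalence of semi-simplicial categories.

For $\cE=G$ take $u=\rho$. Then $u(1)=1$, and restriction to $X\times\{1\}$ gives the last assertion.
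\end{proof}

\section{Reduction to finitely many representations}

In this section $X$ is homogeneous, and $H$, $S$ are as in \ref{algebras}. All $H$-modules are finite-dimensional over $k$.

\subsection{Radius and direction}\label{radius}

Fix a rational positive definite quadratic form on $\Lambda^\vee$ which is invariant under $\Gamma$ and under the Weyl group of $G$. Every real cocharacter $\xi$ of $S$ has a unique dominant $G$-conjugate $\xi^+\in\Lambda^\vee\otimes\R$. The formula $|\xi|=|\xi^+|$ makes the space of real cocharacters of $S$ Euclidean, and we identify it with its dual.

The group $W_H=N_H(S)(k)/Z_H(S)(k)$ acts on this space by isometries and preserves all the $P_i$. Since $N_H(S)$ is smooth and meets every component of $H$, we have $H(k)=N_H(S)(k)H^0(k)$.

For a polytope $\Pi$, let $h_\Pi(\xi)$ be the maximum of $\langle-,\xi\rangle$ on $\Pi$, and let $\Pi^\xi$ be the face where it is attained. For an $S$-module $M$, let $h_M(\xi)$ be the maximum over its weights.

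\begin{df}
Let $\Pi$ be a $W_H$-invariant lattice polytope. The {\it radius} of $M$ with respect to $\Pi$ is the largest distance from a weight of $M$ to $\Pi$:
$$
r_\Pi(M)=\max_{|\xi|\leqslant1}\bigl(h_M(\xi)-h_\Pi(\xi)\bigr).
$$
If it is positive, a unit vector $\xi$ at which the maximum is attained is called a {\it direction} of $M$.
\end{df}

Let $|\xi|=1$ and $r>0$. Let $\mu$ be a point at distance at most $r$ from $\Pi$ with $\langle\mu,\xi\rangle=h_\Pi(\xi)+r$, and let $\pi\in\Pi$ be the point nearest to $\mu$. Then $r\leqslant\langle\mu-\pi,\xi\rangle\leqslant|\mu-\pi|\leqslant r$, and therefore
\begin{equation}\label{nearest}
\mu=\pi+r\xi,\qquad\pi\in\Pi^\xi .
\end{equation}
In particular $\mu$ determines $\xi$, and every direction is a positive multiple of a cocharacter.

\begin{lm}\label{directions}
The directions of a simple $H$-module of positive radius form one $W_H$-orbit. The same is true for $H^0$ and $W_{H^0}$.
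\end{lm}
\begin{proof}
Let $M_0$ be a simple $H^0$-module. The extension $\overline F/k$ is purely inseparable, so all composition factors of $M_0\otimes\overline F$ are isomorphic. They are modules over the reductive quotient of $H^0_{\overline F}$. Hence the vertices of the convex hull of the weights of $M_0$ form one $W_{H^0}$-orbit.

By Clifford's theorem, a simple $H$-module is a direct sum of $N_H(S)(k)$-conjugates of some $M_0$. So the vertices for such a module form one $W_H$-orbit. The maximum $h_M(\xi)$ is attained at a vertex, and by \eqref{nearest} that vertex determines the direction.
\end{proof}

Thus a simple module of positive radius has a well-defined {\it label} $\xi^+$. The radius with respect to $\Pi_J$ and the label do not depend on $(x,S)$. Therefore the radius is $\Gamma$-invariant and the label is $\Gamma$-equivariant.

\subsection{Simple modules with a given direction}

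Fix $\Pi$, a number $r>0$, and a unit vector $\xi$ proportional to a cocharacter. Let $Z=Z_H(\xi)$. This group is smooth, and $Z\cap H^0=Z^0$. For a module $M$ of radius at most $r$, let $\cT_\Pi M$ be the sum of the weight spaces $M_\mu$ with $\langle\mu,\xi\rangle=h_\Pi(\xi)+r$. On $H$-modules this is an exact functor with values in $Z$-modules.

\begin{prop}\label{top}
The functor $\cT_\Pi$ gives a bijection from the simple $H$-modules of radius $r$ having direction $\xi$ to the simple $Z$-modules with all weights in $\Pi^\xi+r\xi$. It induces isomorphisms of their endomorphism algebras.
\end{prop}
\begin{proof}
Write $\cT=\cT_\Pi$. The weights of $\cT M$ lie in $\Pi^\xi+r\xi$ by \eqref{nearest}.

{\it Step 1.} Let $M$ be a semisimple $H$-module of radius at most $r$, and let $N\subseteq\cT M$ be a nonzero $Z$-submodule. We claim that the $H$-submodule $HN$ generated by $N$ satisfies $\cT(HN)=N$.

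The product $U^-Z^0U^+$ is open and dense in $H^0$, where $U^\pm$ are the unipotent subgroups attached to $\pm\xi$ \cite[Proposition 2.1.8]{cgp}. The group $U^+$ acts trivially on $\cT M$, and $U^-$ changes a vector of $\cT M$ only by terms of smaller $\xi$-weight. So $M_0=H^0N$ satisfies $\cT M_0=N$.

The $H^0$-module $M_0$ is semisimple and is generated by $\cT M_0$. Hence $\xi$ is a direction of each of its simple summands. By Lemma~\ref{directions}, the directions of $M_0$ form the orbit $W_{H^0}\xi$.

Now $HN$ is the sum of the $nM_0$ over $n\in N_H(S)(k)$. If $\cT(nM_0)\ne0$, then $n^{-1}\xi$ is a direction of $M_0$. So $nn_0\in Z(k)$ for some $n_0\in H^0(k)$, and $nM_0=H^0nn_0N=M_0$. This proves the claim.

{\it Step 2.} Let $M$ and $M'$ be simple, of radius $r$ and with direction $\xi$. Any nonzero $N\subseteq\cT M$ generates $M$, so $\cT M$ is simple by Step 1.

Let $f\colon\cT M\to\cT M'$ be a homomorphism of $Z$-modules. Its graph generates a submodule $M''\subseteq M\oplus M'$, and $\cT M''$ is again this graph. Hence $M''$ maps onto $M$ and does not contain $M'$. So $M''$ is the graph of a homomorphism extending $f$. The extension is unique, because $\cT M$ generates $M$. This proves injectivity and the statement about endomorphisms.

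{\it Step 3.} Let $N$ be a simple $Z$-module with weights in $\Pi^\xi+r\xi$. Since $\cT$ is exact, it is enough to find an $H$-module $M$ of radius at most $r$ such that $N$ is a composition factor of $\cT M$.

We may assume that $k$ is algebraically closed. Indeed, a solution for a composition factor of $N\otimes\overline F$ is defined over a finite extension of $k$, and its underlying $k$-module is a solution for $N$.

Let $N_0\subseteq N$ be a simple $Z^0$-submodule, and let $\overline H$ be the reductive quotient of $H^0$. The group $Z^0$ maps onto the Levi subgroup $Z_{\overline H}(\xi)$ with unipotent kernel, so $N_0$ is a simple module over this Levi subgroup. Choose positive roots of $\overline H$ on which $\xi$ is nonnegative, and let $\mu$ be the highest weight of $N_0$.

Let $\beta$ be a root with $\langle\beta,\xi\rangle>0$. The point $s_\beta\mu$ is at distance $r$ from $\Pi$, so
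$$
\langle s_\beta\mu,\xi\rangle\leqslant h_\Pi(\xi)+r=\langle\mu,\xi\rangle .
$$
This means that $\langle\mu,\beta^\vee\rangle\geqslant0$. Hence $\mu$ is dominant for $\overline H$.

Let $M_0$ be the simple $\overline H$-module with highest weight $\mu$. Its weights lie in the convex hull of $W_{H^0}\mu$, so it has radius $r$, and $N_0$ is a composition factor of $\cT M_0$. The module $M=\operatorname{Ind}_{H^0}^HM_0$ also has radius $r$, and $\cT M$ contains $\operatorname{Ind}_{Z^0}^Z\cT M_0$. Since $N$ is a quotient of $\operatorname{Ind}_{Z^0}^ZN_0$, it is a composition factor of $\cT M$.
\end{proof}

\subsection{Acyclicity outside the polytopes}

\begin{prop}\label{window}
For all $q$ and $C$, the map of complexes
$$
K_q(\cW_\bullet(X,C))\to K_q(\cM_\bullet(X,C))
$$
is a quasi-isomorphism.
\end{prop}
\begin{proof}
Over $k$, the algebra $C$ only repeats each category once for every simple factor of $C_k$, so we omit it from the notation. Define the level of a simple object $(\sigma,M)$ to be the radius of $M$ with respect to $\Pi=\Pi_{|\sigma|}$. There are only finitely many possible levels below any bound.

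By \eqref{faces}, a face replaces $(\Pi,M)$ by $(\Pi+P,M\otimes V)$, where $V$ has all its weights in $P$. For $d_0$ we have $P=\sum_{i\in J_1}P_i$ and $V=V_{J_1}$. For $d_p$ we have $P=\sum_{i\in J_p}P_i$, and $V$ is the trivial module of dimension $\dim V_{J_p}$. For the inner faces $P=\{0\}$ and $V=k$.

Every composition factor $M'$ of $M\otimes V$ satisfies
\begin{equation}\label{ineq}
h_{M'}-h_{\Pi+P}\leqslant(h_M-h_\Pi)+(h_V-h_P),\qquad h_V-h_P\leqslant0.
\end{equation}
So the faces do not increase the level. Moreover, if $M$ and $M'$ have the same level $r>0$, then every direction $\xi$ of $M'$ is a direction of $M$ and satisfies $h_V(\xi)=h_P(\xi)$. In particular $M$ and $M'$ have the same label.

By Lemma~\ref{dev}, the complex $K_q(\cM_\bullet)$ is therefore filtered by the level, and the part of level zero is $K_q(\cW_\bullet)$. The graded piece at a level $r>0$ splits according to the $\Gamma$-orbit of the label. Let $Q_\bullet$ be the summand for one orbit $\Xi$. We must show that it is acyclic. For $\xi^+\in\Xi$ put
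\begin{gather*}
I^+=\{i\in\Omega:\langle\omega_i,\xi^+\rangle>0\}\cup\{i\in\Delta:\langle\omega_i,\xi^+\rangle>0,\ \langle\alpha_i,\xi^+\rangle>0\},\\
I^-=\{i\in\Omega:\langle\omega_i,\xi^+\rangle<0\}.
\end{gather*}

These sets are not both empty. Indeed, suppose that $\langle\omega_i,\xi^+\rangle=0$ for all $i\in\Omega$. Then $\xi^+=\sum_{i\in\Delta}\langle\omega_i,\xi^+\rangle\alpha_i^\vee$, and hence
$$
1=|\xi^+|^2=\sum_{i\in\Delta}\tfrac12|\alpha_i^\vee|^2\,\langle\omega_i,\xi^+\rangle\langle\alpha_i,\xi^+\rangle .
$$
Some term is positive, and since $\xi^+$ is dominant, its index lies in $I^+$.

{\it Case 1: $I^+\ne\varnothing$.} We verify the conditions of Lemma~\ref{acyclic} for the subsets $I^+$. Let $\xi$ be a direction with label $\xi^+$.

If $J_p$ meets $I^+$, then for the face $d_p$ we have $h_V(\xi)=0<h_P(\xi)$. So this face lowers the level, and (b) holds.

Condition (a) is clear for the inner faces. Consider $d_0$ with $J_1\subseteq I^+$. For $i\in\Delta$, every weight of $V_i$ other than $\omega_i$ is at most $\omega_i-\alpha_i$. So for each $i\in I^+$ the top $\xi$-eigenspace of $V_i$ is a line, and its eigenvalue is positive. Hence the top $\xi$-eigenspace of $V=V_{J_1}$ is a line on which $Z$ acts by a character $\omega$, and $P^\xi=\{\omega|_S\}$. Therefore
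$$
\cT_{\Pi+P}(M\otimes V)=\cT_\Pi M\otimes\omega,\qquad(\Pi+P)^\xi=\Pi^\xi+\omega|_S .
$$

Let $M$ be simple, of radius $r$ and with direction $\xi$. By \eqref{ineq} and Lemma~\ref{directions}, every composition factor of $M\otimes V$ of level $r$ has direction $\xi$. The $Z$-module $\cT_\Pi M\otimes\omega$ is simple, so there is exactly one such factor $M'$, and $\cT_{\Pi+P}M'=\cT_\Pi M\otimes\omega$.

Now apply Proposition~\ref{top} to $\Pi$ and to $\Pi+P$. It identifies the leading term $M\mapsto M'$ with tensoring by $\omega$ on semisimple $Z$-modules. This is an equivalence from those with weights in $\Pi^\xi+r\xi$ to those with weights in $(\Pi+P)^\xi+r\xi$. The argument applies to every $W_H$-orbit of vectors $\xi$ with label $\xi^+$. So (a) follows from Remark~\ref{leading}.

{\it Case 2: $I^-\neq\varnothing$.} We use the reversed form of Lemma~\ref{acyclic} for the subsets $I^-$. If $J_1$ meets $I^-$, then for the face $d_0$ we have
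$$
h_V(\xi)=\sum_{i\in J_1}\langle\omega_i,\xi^+\rangle<\sum_{i\in J_1}\max(0,\langle\omega_i,\xi^+\rangle)=h_P(\xi),
$$
so $d_0$ lowers the level. If $J_p\subseteq I^-$, then for the face $d_p$ we have $V=k$ and $P^\xi=\{0\}$. The argument of Case 1 applies with trivial $\omega$.
\end{proof}

\subsection{Final result}

\begin{tm}\label{main}
Let $X$ be a homogeneous variety of a factorial group of rank $l$ over a field $F$, and let $C$ be a separable $F$-algebra. The forgetful functors induce an equivalence
$$
\|K(\cW_\bullet(X,C))\|\xrightarrow{\sim}K(X,C),
$$
and $K(\cW_p(X,C))\simeq K(C\otimes B_p)$. Hence $K(X,C)$ has a finite filtration with quotients $\Sigma^pK(C\otimes B_p)$ for $0\leqslant p\leqslant l$, and there is a spectral sequence
$$
E^1_{p,q}=K_q(C\otimes B_p)\Longrightarrow K_{p+q}(X,C).
$$
\end{tm}
\begin{proof}
By Proposition~\ref{window}, the map $\|K(\cW_\bullet)\|\to\|K(\cM_\bullet)\|$ induces an isomorphism on the second pages of the skeletal spectral sequences. So it is an equivalence. Now apply Theorem~\ref{comparison} and Lemma~\ref{dev}, and note that $K'=K$ because $X$ is smooth.
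\end{proof}

\begin{rem}
Over a perfect field, Theorem~\ref{main} also computes the K-theory of homogeneous varieties of any smooth connected affine group $G$. Let $R$ be the unipotent radical. The map $G_k/H\to G_k/R_kH$ descends to a smooth morphism $X\to X'$, where $X'$ is homogeneous under $G/R$. Its fibres are homogeneous under the split unipotent group $R$, so they are affine spaces \cite{ros}. Hence $K(X')\simeq K(X)$ by \cite[\S7, 4.1]{quil}.
\end{rem}

\begin{rem}
For a non-smooth stabilizer, Theorem~\ref{comparison} and Lemma~\ref{dev} still express $K(X)$ through division algebras, but infinitely many of them may occur. We do not claim the truncation in that case.
\end{rem}

\section{Twisted forms and examples}

\subsection{Twisting by a torsor}

The left-hand side in Theorem~\ref{comparison} does not involve $\cE$. This proves the second theorem of the introduction.

\begin{cl}\label{twist}
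If $G$ is factorial, then $K'({}_\cE X,C)\simeq K'(X,C)$ for every $G$-scheme $X$ and every $G$-torsor $\cE$.
\end{cl}

\begin{cl}
Let $G$ be any semisimple group, let $\mu$ be the kernel of its simply connected cover, and let $X$ be a $G$-scheme. Up to equivalence, $K'({}_\cE X)$ depends only on the image of $\cE$ in $H^2_{fppf}(F,\mu)$.
\end{cl}
\begin{proof}
Let $\cE_1$ and $\cE_2$ have the same image. After twisting $G$ and $X$ by $\cE_1$, we may assume that $\cE_1$ is trivial. Then $\cE_2$ lifts to the simply connected cover, and Corollary~\ref{twist} applies.
\end{proof}

For example, assume that $\operatorname{char}F\ne2,3$ and let $c\in F^\times$. If $N$ is the norm of an Albert algebra, then the hypersurface $N=c$ is a twist of $\mathrm E_6/\mathrm F_4$ by a torsor under the simply connected group $\mathrm E_6$. If $(A,\tau)$ is a central simple algebra with symplectic involution, then the variety of symmetric elements with Pfaffian norm $c$ is a twist of $\SL_1(A)/\Symp(A,\tau)$ by a torsor under $\SL_1(A)$. So the formulas of \cite{yak}, which concern $c=1$, hold for all $c$, even when these varieties have no rational points.

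\subsection{Examples of the diagram}

Let $\operatorname{char}F\ne2$ and $G=\SL_1(D)$ for a quaternion algebra $D$. Then $l=1$ and $A_{(1)}=D$, and $K(X)$ is the cone of $d_0-d_1\colon K(B_1)\to K(B_0)$. We give the algebras up to Morita equivalence.

For $X=\PGL_1(D)$ we have $H=\mu_2$, $B_0=F\times F$ and $B_1=D\times D$. The face $d_1$ is restriction of scalars, and $d_0$ is the same map followed by the interchange of the factors. Hence
$$
K(\PGL_1(D))\simeq K(F)\oplus\Sigma K(D)\oplus\Cone\bigl(K(D)\to K(F)\bigr).
$$
In particular $K_0=\Z\oplus\Z/(2\operatorname{ind}D)$, so the colimit in Theorem~\ref{main} cannot be replaced by a direct sum.

Next let $X$ be the surface of pure quaternions with square $a\in F^\times$, and put $L=F[t]/(t^2-a)$. Here $H$ is a torus, $\Pi_\varnothing=[-1,1]$ and $\Pi_I=\{0\}$. So $B_0=F\times D_L$, $B_1=D$, and
$$
K(X)\simeq\Cone\bigl(K(D)\to K(F)\oplus K(D_L)\bigr).
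$$
This agrees with Swan's computation \cite{swan} for a projective quadric surface minus a conic.

Finally, let $G$ be any form of $\SL_3$ and let $H$ be a maximal torus. The polytopes $\Pi_J$ are a hexagon with $13$ weights, two triangles with $4$ weights each, and a point. So $B_0$, $B_1$, $B_2$ have $13$, $9$, $2$ simple factors over $k$. The alternating sum is $6$, the rank of $K_0(X_k)$.

\section{Projective varieties with finitely many orbits}

Let $F$ be perfect. Let $X$ be a smooth projective $G$-variety with finitely many geometric orbits and smooth stabilizers. Each stratum $O$ in Lemma~\ref{orbits} is a homogeneous variety over a finite extension of $F$. Let $B_p(O)$ be its algebras, regarded as separable $F$-algebras, and put
$$
B_{even}=\prod_O\prod_{p\ even}B_p(O),\qquad B_{odd}=\prod_O\prod_{p\ odd}B_p(O).
$$
The argument below uses K-correspondences in the manner of \cite{mp}.

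\begin{tm}
There is an isomorphism of graded $K_*(F)$-modules, natural in the separable algebra $C$:
$$
K_*(X,C)\oplus K_*(C\otimes B_{odd})\simeq K_*(C\otimes B_{even}).
$$
\end{tm}
\begin{proof}
Consider the category of separable $F$-algebras with $\Hom(C,C')=K_0(C'\otimes C^{op})$. We work in the abelian category of additive functors from it to abelian groups. For separable $D$, the functor $\Phi_D=K_0(-\otimes D)$ is representable and hence projective. Let $\Phi\mapsto\Phi\otimes K_q$ be the colimit-preserving functor which sends $\Phi_D$ to $K_q(-\otimes D)$. Put $\Phi_X=K_0(X,-)$.

Theorem~\ref{comparison} gives a spectral sequence of functors
$$
E^1_{p,q}=K_q(\cM_p(X,-))\Longrightarrow K_{p+q}(X,-).
$$
Let $\Psi_\bullet=E^1_{\bullet,0}$, so that $H_0(\Psi_\bullet)=\Phi_X$. By Lemma~\ref{orbits}, each $\Psi_p$ is a direct sum of functors $\Phi_D$, and products in K-theory give an isomorphism of complexes $\Psi_\bullet\otimes K_q\simeq E^1_{\bullet,q}$.

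Apply Theorem~\ref{comparison} to $X\times X$, with $G$ acting on the first factor only. It shows that $K_0(G;X\times X)\to K_0(X\times X)$ is surjective. By Lemma~\ref{orbits}, the class of the diagonal is then a linear combination of classes $\widetilde M\boxtimes_{D_M}N$. So the identity of $K_*(X,-)$ factors through $K_*(-\otimes D)$ for a separable algebra $D$, compatibly with products.

It follows that $\Phi_X$ is projective and that $\Phi_X\otimes K_q\simeq K_q(X,-)$. Thus the edge map $E^2_{0,q}\to K_q(X,-)$ is an isomorphism. Hence no differential $d^s$ with $s\geqslant2$ enters the column $p=0$, and $E^\infty_{p,q}=0$ for $p>0$.

We claim that $\Psi_\bullet$ is a resolution of $\Phi_X$. Otherwise, take the least $p>0$ with $H_p(\Psi_\bullet)\ne0$. The augmented complex consists of projective functors and is exact in degrees less than $p$, so it is split there. Hence $E^2_{p',q}=0$ for $0<p'<p$ and all $q$. No nonzero differential can then leave $E^2_{p,0}$, and $H_p(\Psi_\bullet)=E^\infty_{p,0}=0$. This is a contradiction.

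By Lemma~\ref{orbits}, the complex $\Psi_\bullet$ is an iterated extension of the analogous complexes for the strata $O$. By Proposition~\ref{window}, each of these is quasi-isomorphic to a complex with terms $\Phi_{B_p(O)}$. Taking iterated cones, we obtain a finite resolution of $\Phi_X$ with terms $\bigoplus_O\Phi_{B_p(O)}$. It splits, since $\Phi_X$ is projective. Therefore
$$
\Phi_X\oplus\Phi_{B_{odd}}\simeq\Phi_{B_{even}},
$$
and it remains to apply $-\otimes K_q$.
\end{proof}

\end{document}
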